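\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nO}[1]{\left\|#1\right\|_{L^p(\Omega)}}
\newcommand{\nl}[1]{\left\|#1\right\|_{\ell_p}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp $L^p$ Bernstein Inequalities and Inverse Theorems for RBF Approximation on $\R^d$ and on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove $L^p$ Bernstein inequalities, $0<p\le\infty$, for networks generated by a radial basis function (RBF) of order $\beta>d$, such as a Sobolev spline or a thin-plate spline. The inequalities cover the whole range of smoothness that the networks possess, including the endpoint Besov space $B^{\beta-d+d/p}_{p,\infty}$. They hold on $\R^d$ and, for $d\ge2$, on every bounded domain that satisfies a measure density condition, with centers allowed anywhere in the closure. For $p<\infty$ this condition on the domain is also necessary. We then derive an inverse theorem with no loss of smoothness, for sets of centers that need not be nested, and a two-sided estimate of the approximation error that is valid up to the saturation order.
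\end{abstract}

\section{Introduction}
An inverse theorem recovers the smoothness of a function from the rate at which it can be approximated. How much smoothness it recovers is usually decided by a Bernstein inequality, which bounds a smoothness norm of an approximant by its $L^p$ norm. One would therefore like this inequality to hold for every order of smoothness that the approximants have, and on the domain where the approximation takes place. In this paper we prove such an inequality for RBFs whose Fourier transforms decay like $\abs{\omega}^{-\beta}$, $\beta>d$. The critical order of smoothness is
\begin{equation*}
 s_p:=\beta-d+d/p .
\end{equation*}

Inverse theorems for RBFs go back to Schaback and Wendland, \cite{SW}. In 2006, Narcowich, Ward, and Wendland proved $L^2(\R^d)$ Bernstein inequalities for smoothness $k\le\beta/2$, \cite{NWW}, and higher orders in $L^2(\R^d)$ were later treated by Hangelbroek and Rieger, \cite{HR}. On the sphere, Mhaskar, Narcowich, Prestin, and Ward obtained the range $k<s_p$ for $1\le p\le\infty$, \cite{MNPW}. Our starting point is the paper \cite{Ward} of J.~P. Ward, where it is shown that a network $g$ with separation radius $q<1$ satisfies
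\begin{equation*}
 \norm{g}_{L^{k,p}(\R^d)}\le Cq^{-k}\norm{g}_{L^p(\R^d)},\qquad 1\le p\le\infty,\quad k<\beta-d .
\end{equation*}
The inverse theorem there concerns nested quasi-uniform centers, and from the rate $s$ it concludes smoothness of every order $k<\min\{s,\beta-d\}$.

Less is known in the presence of a boundary. Hangelbroek, Narcowich, Rieger, and Ward proved $L^p$ inequalities on Lipschitz domains for spaces of localized Lagrange functions, which are built with additional centers outside the domain, \cite{HNRW}. For the span of the translates themselves, the results that we know of are set in $L^2$. Sun and Ling treated $k\le\beta/2$ on Lipschitz domains, \cite{SL}. Wenzel reached $k<s_2$ in the scale of power spaces, and he proved inverse and saturation theorems with an arbitrarily small loss of smoothness, \cite{Wenzel1,Wenzel2}. For $L^2$ inequalities on embedded manifolds, see \cite{HRW,SL}.

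We will work on an open set $\Omega$ that is either $\R^d$, or bounded and \emph{regular} in the sense that, for some $\theta>0$,
\begin{equation}\label{eq:reg}
 \abs{\Omega\cap B(x,t)}\ge\theta t^d,\qquad x\in\overline\Omega,\quad 0<t\le1 .
\end{equation}
This is the measure density condition of Sobolev extension theory, cf.\ \cite{HKT}. It holds for Lipschitz domains and for domains with an interior cone condition. For $X\subset\overline\Omega$, let $S_X(\Phi)$ be the space of \emph{networks}
\begin{equation}\label{eq:net}
 g=\sum_{\xi\in X}a_\xi\Phi(\cdot-\xi)+P,\qquad P\in\mathcal P,
\end{equation}
that have finitely many nonzero coefficients and belong to $L^p(\Omega)$. Here $\mathcal P$ is a fixed finite-dimensional space of polynomials, possibly $\{0\}$. Our main result, Theorem \ref{thm:BI}, is the endpoint inequality
\begin{equation}\label{eq:main}
 \norm{g}_{B^{s_p}_{p,\infty}(\Omega)}\le Cq^{-s_p}\nO{g},\qquad 0<p\le\infty,
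\end{equation}
together with $\norm{g}_{L^{k,p}(\Omega)}\le Cq^{-k}\nO{g}$ for $1\le p\le\infty$ and all $0\le k<s_p$. Nothing is required of the centers except separation. Theorems \ref{thm:inv} and \ref{thm:K} are the corresponding inverse theorems.

One case is excluded from these statements:
\begin{equation}\label{eq:exc}
 d=1,\qquad \beta\text{ is an even integer},\qquad\Omega\text{ is bounded}.
\end{equation}
In Section \ref{sec:sharp} we show that \eqref{eq:main} can fail in this case, although it remains true for Sobolev splines on an interval. We also show there that the range of smoothness and the power of $q$ are optimal, that \eqref{eq:reg} is necessary for connected $\Omega$ when $p<\infty$, and that our hypothesis on the derivatives of $\widehat\Phi$ cannot be omitted.

\subsection{Strategy}
As in \cite{MNPW,Ward}, we first bound the coefficients of $g$ by its $L^p$ norm, and then split $g$ at frequency $1/q$. In those papers the coefficients are recovered by a convolution, which requires the values of $g$ everywhere. We will instead read off $a_\xi$ from the singularity of $g$ at $\xi$. The main step is to show that on $\Omega\cap B(\xi,t)$, the $L^p$ distance from $\Phi(\cdot-\xi)$ to the polynomials of any fixed degree is at least $ct^{s_p}$, even if $\xi$ lies on the boundary. When $t$ is a small multiple of $q$, the other translates are much closer to polynomials on this set, and stability follows.

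Once the coefficients are controlled, so is the high-frequency part of $g$ on all of $\R^d$. The low-frequency part is controlled within distance $q/2$ of $\Omega$, and cutting it off there produces an extension of $g|_\Omega$ with the required smoothness.

\subsection{Notation and Formulas}
All functions are real valued. We fix $0<p\le\infty$ and write
\begin{equation*}
 \gamma=\beta-d,\qquad u=\min\{p,1\},\qquad \nu=d\max\{1-1/p,0\}.
\end{equation*}
We also fix an integer $M$ with
\begin{equation}\label{eq:M}
 M>\gamma+d/u=s_p+\nu ,
\end{equation}
so large that $\mathcal P$ is contained in the space $\Pi$ of polynomials of degree less than $M$. A set is \emph{$q$-separated} if its points are at least $2q$ apart, and we always take $0<q\le1$. The fill distance of $X$ is $h_X=\sup_{x\in\Omega}\dist(x,X)$. The constants $c,C>0$ may depend on $\Phi,d,p,M,\Omega$, and the indices of the spaces involved, but not on $X$, $q$, or $g$.

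Let $\omega_M(G,t)_p=\sup_{\abs h\le t}\norm{\Delta_h^MG}_{L^p(\R^d)}$ be the modulus of smoothness. For $0<s<M$ and $0<r\le\infty$, the Besov space $B^s_{p,r}$ is defined by the quasi-norm
\begin{equation*}
 \norm{G}_{B^s_{p,r}}=\norm{G}_{L^p}+\norm{\left(2^{is}\omega_M(G,2^{-i})_p\right)_{i\ge0}}_{\ell_r}.
\end{equation*}
For $1\le p\le\infty$, the Bessel-potential space has the norm $\norm{G}_{L^{k,p}}=\norm{(1-\Delta)^{k/2}G}_{L^p}$, and there are continuous embeddings
\begin{equation}\label{eq:emb}
 B^k_{p,1}\subset L^{k,p}\subset B^k_{p,\infty},
\end{equation}
cf.\ \cite[Section 6.2]{BL}. The norm of a function in $B^s_{p,r}(\Omega)$ or $L^{k,p}(\Omega)$ is the infimum of the norms of its extensions to $\R^d$. In particular, our Besov norms dominate those defined by differences within $\Omega$.

Local polynomial approximation will be measured by
\begin{equation*}
 \osc(f,B)=\inf_{P\in\Pi}\norm{f-P}_{L^\infty(B)},\qquad
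 e_t(f,\xi)=\inf_{P\in\Pi}\norm{f-P}_{L^p(\Omega\cap B(\xi,t))}.
\end{equation*}
The classical inequalities that we use are stated in Appendix \ref{app:A}.

\subsection{Radial Basis Functions}
Let $\Phi$ be continuous, radial, and of at most polynomial growth. We call $\Phi$ \emph{admissible of order $\beta>d$} if, for $\abs\omega>1/2$, its distributional Fourier transform equals $F(\abs\omega)(1+\abs\omega^2)^{-\beta/2}$, where $F\in C^l$ and, for some $C_1,C_2>0$,
\begin{enumerate}
 \item[(i)] $C_1\le F(t)\le C_2$ for $t>1/2$,
 \item[(ii)] $\abs{F^{(i)}(t)}\le C_2t^{-i}$ for $t>1/2$ and $1\le i\le l$.
\end{enumerate}
Here $l$ is the least integer greater than $d(1/u-1/2)$. This is the definition of \cite{Ward}, except that $l=\lceil(d+3)/2\rceil$ is used there. For $p\ge1$ we need one derivative fewer, so every RBF of that paper is covered.

The Sobolev splines, $\widehat\Phi=(1+\abs\cdot^2)^{-\beta/2}$, are admissible for every $p$. So are the thin-plate splines, with the sign chosen to make the transform positive. Note that the $L^2$ results of \cite{SL,Wenzel2} do not require (ii), so they apply to some kernels that ours do not. For $p\neq2$, see Proposition \ref{pr:kernel}.

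Unless stated otherwise, $\Phi$ is admissible of order $\beta$, $\Omega$ is $\R^d$ or a bounded regular open set, and we are not in case \eqref{eq:exc}.

\section{Stability}\label{sec:stab}
In this section we prove that $\nl a\le Cq^{-s_p}\nO g$. We fix a network $g$ as in \eqref{eq:net}, and we may assume that its $q$-separated set of centers $X$ is finite.

\subsection{Dyadic Decomposition}
Let $\kappa$ be smooth and radial, with $0\le\kappa\le1$, $\kappa(\omega)=1$ for $\abs\omega\le1$, and $\kappa(\omega)=0$ for $\abs\omega\ge2$. Write $\Phi=\Phi_0+\tPhi$ and $\tPhi=\sum_{j\ge1}\Phi_j$, where
\begin{equation*}
 \widehat\Phi_0=\kappa\widehat\Phi,\qquad
 \widehat\Phi_j=\left(\kappa(2^{-j}\cdot)-\kappa(2^{1-j}\cdot)\right)\widehat\Phi .
\end{equation*}
The function $\Phi_0$ is band-limited, hence smooth. For $j\ge1$ we have $\Phi_j(x)=2^{-j\gamma}\Psi_j(2^jx)$, with
\begin{equation*}
 \widehat\Psi_j(\omega)=(\kappa(\omega)-\kappa(2\omega))F(2^j\abs\omega)(4^{-j}+\abs\omega^2)^{-\beta/2}.
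\end{equation*}
These transforms are supported in $1/2\le\abs\omega\le2$ and are bounded in $C^l$ uniformly in $j$. In particular, each derivative of $\Psi_j$ is bounded uniformly in $j$.

For $t>0$ define the even functions
\begin{align*}
 W_{j,t}(z)&=\max_{\abs\alpha\le M}\ \sup_{y\in B(z,t)}\abs{(D^\alpha\Psi_j)(2^jy)},\\
 H_t(z)&=\sum_{j\ge1}2^{-j\gamma}\min\{1,(2^jt)^M\}\,W_{j,t}(z).
\end{align*}
Approximate $\Phi_j$ by its Taylor polynomial at $z$ if $2^jt\le1$, and by zero otherwise. This shows that for any set $J$ of positive integers,
\begin{equation}\label{eq:osc}
 \osc\Big(\sum_{j\in J}\Phi_j,\,B(z,t)\Big)\le CH_t(z).
\end{equation}

\begin{lemma}\label{lem:H}
There is an $\eta>0$ such that for all $t>0$,
\begin{equation*}
 \int_{\R^d}H_t(z)^u(1+\abs z/t)^\eta\,dz\le Ct^{\gamma u+d}.
\end{equation*}
\end{lemma}

\begin{proof}
For $n\in\mathbb Z^d$, let $Q_n=n+[0,1]^d$ and $w_j(n)=\max_{\abs\alpha\le M}\sup_{Q_n}\abs{D^\alpha\Psi_j}$. By Plancherel's theorem, for every $\alpha$ the functions $(1+\abs\cdot)^lD^\alpha\Psi_j$ are bounded in $L^2$ uniformly in $j$. The Sobolev embedding on each cube then gives $\sum_nw_j(n)^2(1+\abs n)^{2l}\le C$. By the choice of $l$ and $M$, we can fix $\eta$ with
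\begin{equation*}
 0<\eta<\min\{lu-d(1-u/2),\ (M-\gamma)u-d\}.
\end{equation*}
H\"older's inequality with exponents $2/u$ and $2/(2-u)$ yields
\begin{equation*}
 \sum_nw_j(n)^u(1+\abs n)^\eta\le C .
\end{equation*}

Put $\lambda_j=2^jt$. The set of $z$ for which $2^jB(z,t)$ meets $Q_n$ has measure at most $Ct^d(1+1/\lambda_j)^d$, and on this set $1+\abs z/t\le C(1+1/\lambda_j)(1+\abs n)$. Therefore
\begin{equation*}
 \int_{\R^d} W_{j,t}(z)^u(1+\abs z/t)^\eta\,dz\le Ct^d(1+1/\lambda_j)^{d+\eta}.
\end{equation*}
Since $u\le1$, the integral in the statement is at most
\begin{equation*}
 Ct^{\gamma u+d}\sum_{j\ge1}\lambda_j^{-\gamma u}\min\{1,\lambda_j^{Mu}\}(1+1/\lambda_j)^{d+\eta}.
\end{equation*}
The terms decay geometrically on both sides of $\lambda_j=1$, so the sum is bounded independently of $t$.
\end{proof}

Proposition \ref{pr:sums} in the appendix converts this lemma into bounds for sums over $X$. Admissibility says nothing about low frequencies, so these are treated separately. Let $\Omega^+=\{x:\dist(x,\Omega)<1\}$, and define
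\begin{gather*}
 g_0=g-\sum_\xi a_\xi\tPhi(\cdot-\xi),\qquad
 \Lambda(x)=\max_{\abs\alpha=M}\sup_{B(x,1)}\abs{D^\alpha g_0},\\
 N_t(x)=\sum_\xi\abs{a_\xi}H_t(x-\xi)+t^M\Lambda(x).
\end{gather*}
By \eqref{eq:osc} and Taylor's theorem,
\begin{equation}\label{eq:oscg}
 \osc(g,B(x,t))\le CN_t(x),\qquad 0<t\le1 .
\end{equation}

\begin{lemma}\label{lem:N}
We have $\norm\Lambda_{L^p(\Omega^+)}\le C\big(q^{-\nu}\nl a+\nO g\big)$. Moreover, for $0<t\le q$,
\begin{equation*}
 \norm{N_t}_{L^p(\Omega^+)}\le C\left(t^{s_p}\nl a+t^M\nO g\right).
\end{equation*}
\end{lemma}

\begin{proof}
If $\Omega$ is bounded, then $\Lambda\le C\norm a_{\ell_1}$ on $\Omega^+$ because $\Phi_0$ is smooth. Also $\norm a_{\ell_1}\le Cq^{-\nu}\nl a$ because $\#X\le Cq^{-d}$.

If $\Omega=\R^d$, we use $|\tPhi|\le H_1$ and Proposition \ref{pr:sums}(b) to get $\norm{g-g_0}_{L^p}\le Cq^{-\nu}\nl a$. The spectrum of $g_0$ lies in $\abs\omega\le2$, so $\norm\Lambda_{L^p}\le C\norm{g_0}_{L^p}$ by Proposition \ref{pr:classical}(c).

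This proves the first bound. The second follows from it and Proposition \ref{pr:sums}(b), since $t^Mq^{-\nu}\le t^{M-\nu}\le t^{s_p}$.
\end{proof}

\subsection{The Singularity at a Center}
We now show that the singularity of $\Phi$ can be detected from within any regular set. The last part of the proof adapts the classical argument that relates the derivatives of a characteristic function to the moments of its measure.

\begin{proposition}\label{pr:sing}
There are $c,t_0>0$ such that
\begin{equation*}
 e_t(\tPhi(\cdot-\xi),\xi)\ge ct^{s_p}\qquad\text{for all }\xi\in\overline\Omega,\quad 0<t\le t_0 .
\end{equation*}
\end{proposition}

\begin{proof}
Since $e_t$ increases with $t$, it suffices to consider dyadic $t$. Suppose the claim is false, and let $B=B(0,1)$. After rescaling, we obtain $t_n=2^{-J_n}\to0$, $\xi_n\in\overline\Omega$, and $P_n\in\Pi$ such that
\begin{equation*}
 \big\|t_n^{-\gamma}\tPhi(t_n\cdot)-P_n\big\|_{L^p(\Omega_n)}\to0,\qquad
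 \Omega_n=\{x\in B:\xi_n+t_nx\in\Omega\}.
\end{equation*}
By \eqref{eq:reg}, $\abs{\Omega_n\cap B(0,\rho)}\ge\theta\rho^d$ for $0<\rho\le1$.

\emph{Step 1: passing to a limit.} Write
\begin{equation*}
 t_n^{-\gamma}\tPhi(t_nx)=\sum_{j\ge1}2^{(J_n-j)\gamma}\Psi_j(2^{j-J_n}x)=U_n(x)+V_n(x),
\end{equation*}
where $U_n$ contains the terms with $j>J_n$. Since $M>\gamma$, the derivatives of $V_n$ of orders $M$ and $M+1$ are bounded uniformly in $n$. Subtract from both $V_n$ and $P_n$ the Taylor polynomial of $V_n$ at $0$ of degree $M-1$, which is radial. By the Arzel\`a--Ascoli theorem, we may then assume that $V_n\to V$ in $C^M(\overline B)$, with $V$ radial.

Next, $U_n(x)=\int\cos(x\cdot\omega)\sigma_n(\omega)\,d\omega$, where $\sigma_n$ is a fixed positive multiple of
\begin{equation*}
 (1-\kappa(\omega))F(2^{J_n}\abs\omega)(4^{-J_n}+\abs\omega^2)^{-\beta/2}.
\end{equation*}
By (i) and (ii), a subsequence converges locally uniformly to a radial function $\sigma$. This function vanishes on $B$ and satisfies
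\begin{equation}\label{eq:sigma}
 0\le\sigma(\omega)\le C\abs\omega^{-\beta},\qquad
 \sigma(\omega)\ge c\abs\omega^{-\beta}\quad\text{for }\abs\omega\ge2 .
\end{equation}
By dominated convergence, $U_n$ tends uniformly to $U(x)=\int\cos(x\cdot\omega)\sigma(\omega)\,d\omega$.

The $P_n$ are now bounded in $L^p(\Omega_n)$. By Proposition \ref{pr:classical}(a) they are bounded in $\Pi$, so we may assume $P_n\to P$. The continuous function $f=U+V-P$ satisfies $\norm f_{L^p(\Omega_n)}\to0$. Hence, for each $\delta>0$, the set $\{\abs f\le\delta\}\cap B(0,\rho)$ has measure at least $\theta\rho^d$. Letting $\delta\to0$ gives
\begin{equation}\label{eq:zeros}
 \abs{\{f=0\}\cap B(0,\rho)}\ge\theta\rho^d,\qquad0<\rho\le1 .
\end{equation}

\emph{Step 2: symmetry.} Suppose $d\ge2$. By \eqref{eq:zeros}, there is a set of radii of positive measure for which $f$ vanishes on a subset of positive surface measure of the corresponding sphere. On such a sphere $U+V$ is constant, and $P$ is real analytic. Since the sphere is connected, $P$ is constant on it. Thus for every orthogonal matrix $O$, the polynomial $P(O\,\cdot)-P$ vanishes on a set of positive measure, and hence identically. It follows that $P$ and $f$ are radial. If $d=1$ and $\Omega=\R$, then $f=0$ on $B$, and $P$ is even.

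In every case, the function $\varphi(\tau)=f(\tau,0,\dots,0)$ has nonzero zeros that accumulate at $0$. Furthermore, either $\varphi$ is even, or $d=1$ and $\gamma$ is not an odd integer. This is the only place where we use the exclusion of \eqref{eq:exc}.

\emph{Step 3: the zeros cannot accumulate.} Let $m\ge0$ be the integer with $2m<\gamma\le2m+2$, and note that $M\ge2m+2$. The Taylor remainder
\begin{equation*}
 r(y)=(-1)^{m+1}\Big(\cos y-\sum_{i=0}^m\frac{(-1)^iy^{2i}}{(2i)!}\Big)
\end{equation*}
satisfies $0\le r(y)\le C\min\{y^{2m},y^{2m+2}\}$ for all $y$, and $r(y)\ge cy^{2m+2}$ for $\abs y\le1$. Let $R(\tau)=\int r(\tau\omega_1)\sigma(\omega)\,d\omega$. Splitting this integral at $\abs\omega=1/\abs\tau$ and using \eqref{eq:sigma}, we find that as $\tau\to0$,
\begin{equation*}
 R(\tau)\asymp
 \begin{cases}
  \abs\tau^\gamma,&\gamma<2m+2,\\
  \abs\tau^\gamma\log(1/\abs\tau),&\gamma=2m+2 .
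 \end{cases}
\end{equation*}
The moments of $\sigma$ up to order $2m$ are finite, and $V-P\in C^{2m+2}$. Therefore
\begin{equation*}
 \varphi(\tau)=Q(\tau)+(-1)^{m+1}R(\tau)+O(\tau^{2m+2}),
\end{equation*}
where $Q$ is a polynomial of degree at most $2m+1$, which is even if $\varphi$ is even. By Step 2, $Q$ has no term of degree exactly $\gamma$. If $Q$ has a term of degree less than $\gamma$, then its lowest term dominates the right side as $\tau\to0$. Otherwise $R$ dominates. In both cases $\varphi$ has no zeros in a punctured neighborhood of $0$, a contradiction.
\end{proof}

\subsection{Stability Ratio Bound}
We prove the stability bound in a localized form, which will be needed for the inverse theorem.

\begin{theorem}\label{thm:stab}
There is an $\epsilon\in(0,1/2]$ with the following property. If $X\subset\overline\Omega$ is $q$-separated, $g\in S_X(\Phi)$, and $0<t\le\epsilon q$, then
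\begin{equation}\label{eq:local}
 t^{s_p}\nl a\le C\left(\nl{(e_t(g,\xi))_{\xi\in X}}+t^M\nO g\right).
\end{equation}
In particular,
\begin{equation}\label{eq:stab}
 \nl a\le Cq^{-s_p}\nO g .
\end{equation}
\end{theorem}

\begin{proof}
Take $\epsilon\le\min\{t_0,1/2\}$. For each $\xi\in X$,
\begin{equation*}
 a_\xi\tPhi(\cdot-\xi)=g-\sum_{\zeta\ne\xi}a_\zeta\tPhi(\cdot-\zeta)-g_0 .
\end{equation*}
We apply Proposition \ref{pr:sing} to the left side, \eqref{eq:osc} to the sum, and Taylor's theorem to $g_0$. Since $B(\xi,t)\subset B(x,1)$ for all $x\in B(\xi,t)$, this gives
\begin{equation*}
 t^{s_p}\abs{a_\xi}\le C\Big(e_t(g,\xi)+t^{d/p}\sum_{\zeta\ne\xi}H_t(\xi-\zeta)\abs{a_\zeta}+t^M\norm\Lambda_{L^p(B(\xi,t))}\Big).
\end{equation*}
The balls $B(\xi,t)$ are disjoint subsets of $\Omega^+$. Taking $\ell_p$ norms, and using Proposition \ref{pr:sums}(c) and Lemma \ref{lem:N}, we get
\begin{align*}
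 t^{s_p}\nl a\le{}& C\left(\nl{(e_t(g,\xi))_\xi}+t^M\nO g\right)\\
 &+C\left((t/q)^{\eta/u}+t^{M-s_p-\nu}\right)t^{s_p}\nl a .
\end{align*}
By \eqref{eq:M}, the last term can be absorbed on the left when $\epsilon$ is small. This proves \eqref{eq:local}. For \eqref{eq:stab}, take $t=\epsilon q$ and use $e_t(g,\xi)\le\norm g_{L^p(\Omega\cap B(\xi,t))}$.
\end{proof}

\section{Band-Limited Approximation and Extension}
This section contains the upper bounds that complement Theorem \ref{thm:stab}. They do not use Proposition \ref{pr:sing}, so they also hold in case \eqref{eq:exc}.

\subsection{Extension of Networks}
A network may be far larger outside $\Omega$ than inside, so it cannot serve as its own extension. We correct this by cutting off its band-limited part. With the inverse theorem in mind, we consider the difference of two networks whose centers are unrelated.

\begin{proposition}\label{pr:ext}
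Let each of $X',X''\subset\overline\Omega$ be $q$-separated. Let $g'\in S_{X'}(\Phi)$ and $g''\in S_{X''}(\Phi)$ have coefficients $a'$ and $a''$. Set $g=g'-g''$ and
\begin{equation*}
 A=\nO g+q^{s_p}\left(\nl{a'}+\nl{a''}\right)+q^M\left(\nO{g'}+\nO{g''}\right).
\end{equation*}
Then $\norm g_{L^\infty(\Omega)}\le Cq^{-d/p}A$. Furthermore, there is a function $G$ on $\R^d$, equal to $g$ on $\Omega$, such that
\begin{equation*}
 \norm G_{L^p}\le CA,\qquad\omega_M(G,t)_p\le C\min\{1,(t/q)^{s_p}\}A\quad\text{for all }t>0 .
\end{equation*}
\end{proposition}

\begin{proof}
Let $g^\sharp$ be the contribution to $g$ of the $\Phi_j$ with $2^jq>1$, and let $g^\flat=g-g^\sharp$. Let $N$ be the sum of the functions $N_q$ associated with $g'$ and $g''$. By the definition of $N_q$,
\begin{equation}\label{eq:split}
 |g^\sharp|\le N(x),\qquad q^M|D^\alpha g^\flat|\le N(x)\qquad\text{on }B(x,q),\text{ for }\abs\alpha=M .
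\end{equation}
Choose a smooth function $\chi$ that equals $1$ on $\Omega$, vanishes at distance $q/4$ or more from $\Omega$, and satisfies $\abs{D^\alpha\chi}\le Cq^{-\abs\alpha}$ for $\abs\alpha\le M$. We define $G=g^\sharp+\chi g^\flat$.

Let
\begin{equation*}
 V(x)=N(x)+q^{-d/p}\norm g_{L^p(\Omega\cap B(x,q))}\qquad\text{if }\dist(x,\Omega)<q/2,
\end{equation*}
and let $V(x)=0$ otherwise. Lemma \ref{lem:N} and Fubini's theorem give $\norm V_{L^p}\le CA$.

Suppose $\dist(x,\Omega)<q/2$, and let $T\in\Pi$ be the Taylor polynomial of $g^\flat$ at $x$. By \eqref{eq:split}, on $B(x,q)$ we have $q^{\abs\alpha}|D^\alpha(g^\flat-T)|\le CN(x)$ for $\abs\alpha\le M$, and $\abs{g-T}\le CN(x)$. Since $\abs{\Omega\cap B(x,q)}\ge\theta(q/2)^d$, Proposition \ref{pr:classical}(a) gives
\begin{equation*}
 q^{\abs\alpha}\norm{D^\alpha T}_{L^\infty(B(x,q))}\le Cq^{-d/p}\norm T_{L^p(\Omega\cap B(x,q))}\le CV(x).
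\end{equation*}
In particular, $\abs{g(y)}\le CV(x)$ whenever $y\in\Omega$ and $x\in B(y,q/2)$. Taking the $L^p$ norm in $x$ proves the first assertion. By the Leibniz rule we also have
\begin{equation}\label{eq:flat}
 q^{\abs\alpha}|D^\alpha(\chi g^\flat)|\le CV(x)\qquad\text{on }B(x,q/4),\text{ for }\abs\alpha\le M .
\end{equation}
This remains true when $\dist(x,\Omega)\ge q/2$, since $\chi$ then vanishes on $B(x,q/4)$.

Now \eqref{eq:flat} gives $\|\chi g^\flat\|_{L^p}\le CA$. Proposition \ref{pr:sums}(b) with $t=q$ gives $\|g^\sharp\|_{L^p}\le CA$. Hence $\norm G_{L^p}\le CA$, and so $\omega_M(G,t)_p\le CA$ for all $t$.

It remains to consider $\abs h\le t<q/(4M)$. From \eqref{eq:flat},
\begin{equation*}
 \|\Delta_h^M(\chi g^\flat)\|_{L^p}\le C(t/q)^MA\le C(t/q)^{s_p}A .
\end{equation*}
Since $\Delta^M_h$ annihilates $\Pi$, we have $|\Delta_h^Mg^\sharp(x)|\le C\osc(g^\sharp,B(x,Mt))$. Applying \eqref{eq:osc} and Proposition \ref{pr:sums}(b) to each of the two networks, we obtain
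\begin{equation*}
 \|\Delta_h^Mg^\sharp\|_{L^p}\le Ct^{s_p}\left(\nl{a'}+\nl{a''}\right)\le C(t/q)^{s_p}A .\qedhere
\end{equation*}
\end{proof}

\subsection{Measures with Vanishing Moments}
The next estimate lets us exchange point masses and densities that have the same moments. The idea is that of DeVore and Ron, \cite{DR}. We write $\norm\mu$ for the total variation of a measure $\mu$.

\begin{lemma}\label{lem:mom}
Let $\Omega$ be bounded, let $\{y_i\}\subset\overline\Omega$ be $t$-separated, and let $1\le R\le1/t$. If $\mu_i$ is a measure on the closure of $B(y_i,Rt)$ that annihilates $\Pi$, then
\begin{equation*}
 \Big\|\sum_i\Phi*\mu_i\Big\|_{L^p(\Omega)}\le C_R\,t^{s_p}\nl{(\norm{\mu_i})_i}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:osc} and the smoothness of $\Phi_0$, for $x\in\Omega$ we have
\begin{equation}\label{eq:mom}
 \abs{\Phi*\mu_i(x)}\le\norm{\mu_i}\osc(\Phi,B(x-y_i,Rt))\le C\norm{\mu_i}\left(H_{Rt}(x-y_i)+(Rt)^M\right).
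\end{equation}
The first terms are summed with Proposition \ref{pr:sums}(b). Since there are at most $Ct^{-d}$ points, the second terms contribute at most $C_Rt^{M-\nu}\nl{(\norm{\mu_i})_i}$, and $M-\nu>s_p$.
\end{proof}

\section{Bernstein Inequalities and Inverse Theorems}
The stability bound and the extension together give the main result.

\begin{theorem}\label{thm:BI}
Let $0<p\le\infty$, and let $\Phi$ be admissible of order $\beta$. Let $\Omega$ be $\R^d$ or a bounded regular open set, the case \eqref{eq:exc} excepted. If $0<q\le1$, $X\subset\overline\Omega$ is $q$-separated, and $g\in S_X(\Phi)$, then
\begin{align*}
 \norm g_{B^{s_p}_{p,\infty}(\Omega)}&\le Cq^{-s_p}\nO g,&&s_p=\beta-d+d/p,\\
 \norm g_{B^k_{p,r}(\Omega)}&\le Cq^{-k}\nO g,&&0<k<s_p,\quad0<r\le\infty,\\
 \norm g_{L^{k,p}(\Omega)}&\le Cq^{-k}\nO g,&&0\le k<s_p,\quad p\ge1,\\
 \norm g_{L^r(\Omega)}&\le Cq^{d/r-d/p}\nO g,&&p\le r\le\infty .
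\end{align*}
\end{theorem}

\begin{proof}
Apply Proposition \ref{pr:ext} with $g'=g$ and $g''=0$. By \eqref{eq:stab}, $A\le C\nO g$, and the first inequality follows. For $0<k<s_p$, the sequence $2^{ik}\min\{1,(2^iq)^{-s_p}\}$, $i\ge0$, has $\ell_r$ norm at most $Cq^{-k}$, which gives the second. The third follows from the second and \eqref{eq:emb}. The last is part of Proposition \ref{pr:ext} when $r=\infty$, and H\"older's inequality gives the other values of $r$.
\end{proof}

We turn to inverse theorems, and write
\begin{equation*}
 E(f,X)=\inf_{g\in S_X(\Phi)}\nO{f-g}.
\end{equation*}
The usual argument applies the Bernstein inequality to the difference of consecutive approximants. If the sets of centers are not nested, this difference can have arbitrarily close centers. We use \eqref{eq:local} to compare the coefficients of the approximants instead.

\begin{theorem}\label{thm:inv}
Let $p$, $\Phi$, and $\Omega$ be as in Theorem \ref{thm:BI}. Let $0<q_0\le1$ and $q_n=2^{-n}q_0$, and for $n\ge0$ let $X_n\subset\overline\Omega$ be any $q_n$-separated set. If $0<s<s_p$, $0<r\le\infty$, and $f\in L^p(\Omega)$, then
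\begin{equation*}
 \norm f_{B^s_{p,r}(\Omega)}\le C\left(\nO f+\norm{(2^{ns}E(f,X_n))_{n\ge0}}_{\ell_r}\right),
\end{equation*}
where $C$ may depend on $q_0$.
\end{theorem}

\begin{proof}
Let $D$ be the quantity in parentheses. We may assume that $0<D<\infty$. Choose $g_n\in S_{X_n}(\Phi)$, with coefficients $a^{(n)}$, so that
\begin{equation*}
 \nO{f-g_n}\le\delta_n:=E(f,X_n)+2^{-nM}\nO f .
\end{equation*}
Then $\norm{(2^{ns}\delta_n)}_{\ell_r}\le CD$ and $\nO{g_n}\le C\nO f$. By \eqref{eq:stab}, the numbers $A_n=q_n^{s_p}\nl{a^{(n)}}$ are at most $C\nO f$.

Let $L\ge1$ be an integer and $t=\epsilon q_{n+L}$. For $\xi\in X_{n+L}$ and $x\in B(\xi,t)$, we have $B(\xi,t)\subset B(x,2t)$. Thus \eqref{eq:oscg} gives $e_t(g_n,\xi)\le C\norm{N_{2t}}_{L^p(B(\xi,t))}$, where $N_{2t}$ is associated with $g_n$. These balls are disjoint, so by Lemma \ref{lem:N},
\begin{equation*}
 \nl{(e_t(g_n,\xi))_{\xi\in X_{n+L}}}\le C\left(2^{-Ls_p}A_n+\delta_n\right).
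\end{equation*}
Now apply \eqref{eq:local} to $g_{n+L}$. Since $\nO{g_{n+L}-g_n}\le C(\delta_n+\delta_{n+L})$, we obtain
\begin{equation*}
 A_{n+L}\le C\left(2^{-Ls_p}A_n+\delta_n+\delta_{n+L}\right),
\end{equation*}
with $C$ independent of $L$. Fix $L$ so that $C2^{-L(s_p-s)}\le1/2$. Then
\begin{equation*}
 2^{(n+L)s}A_{n+L}\le\tfrac12\,2^{ns}A_n+C\left(2^{ns}\delta_n+2^{(n+L)s}\delta_{n+L}\right).
\end{equation*}
Convolution with a geometrically decaying sequence is bounded on every $\ell_r$, $0<r\le\infty$. Iterating the last inequality therefore gives
\begin{equation}\label{eq:An}
 \norm{(2^{ns}A_n)}_{\ell_r}\le CD .
\end{equation}

Set $g_{-1}=0$, and let $G_n$ be the extension of $g_n-g_{n-1}$ provided by Proposition \ref{pr:ext} with $q=q_n$. The quantity $A$ of that proposition is at most $Cb_n$, where $b_0=\nO f$ and $b_n=\delta_n+\delta_{n-1}+A_n+A_{n-1}$ for $n\ge1$. By \eqref{eq:An}, $\norm{(2^{ns}b_n)}_{\ell_r}\le CD$. Hence $G=\sum_nG_n$ converges in $L^p(\R^d)$, equals $f$ on $\Omega$, and satisfies $\norm G_{L^p}\le CD$. Finally,
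\begin{equation*}
 \left(2^{is}\omega_M(G,2^{-i})_p\right)^u\le C\sum_{n\ge0}\min\left\{2^{(i-n)s},2^{(n-i)(s_p-s)}\right\}^u(2^{ns}b_n)^u .
\end{equation*}
This is again a convolution with a geometrically decaying sequence, and taking the $\ell_{r/u}$ norm completes the proof.
\end{proof}

A single sequence of centers cannot give more smoothness than $s_p$, since $f$ may itself be a network. However, two disjoint sets of centers suffice to describe every rate. For bounded $\Omega$ and $1\le p\le\infty$, define
\begin{equation*}
 K(f,t)=\inf\left\{\nO{f-\Phi*v-P}+t^\beta\nO v:\ v\in L^p(\Omega),\ P\in\mathcal P\right\},
\end{equation*}
where $v$ is extended by zero. Part (a) below follows the scheme of \cite{DR}, and it is included to show that (b) and (c) are sharp. The use of densities in place of point masses to prove inverse theorems appears, for $p=2$, in \cite{Wenzel2}.

\begin{theorem}\label{thm:K}
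Let $\Phi$ and $\Omega$ be as in Theorem \ref{thm:BI}, with $\Omega$ bounded and $1\le p\le\infty$. Let $f\in L^p(\Omega)$.
\begin{itemize}
 \item[(a)] There is an $h_0>0$, independent of $f$, such that $E(f,X)\le CK(f,h_X)$ for all finite $X\subset\overline\Omega$ with $h_X\le h_0$.
 \item[(b)] If $X,X'\subset\overline\Omega$ are disjoint and $X\cup X'$ is $q$-separated, then
 \begin{equation*}
  K(f,q)\le C\left(E(f,X)+E(f,X')\right).
 \end{equation*}
 \item[(c)] Let $X_n$, $s$, and $r$ be as in Theorem \ref{thm:inv}, and suppose that $h_{X_n}=O(2^{-n})$. Then $(2^{ns}E(f,X_n))\in\ell_r$ if and only if $(2^{ns}K(f,2^{-n}))\in\ell_r$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $s_p+\nu=\beta$ for $p\ge1$.

(a) Let $h=h_X$. Take a maximal $h$-separated set $\{y_i\}\subset\Omega$, and partition $\Omega$ into measurable sets $\Omega_i\subset B(y_i,2h)$. Let $B_i=B(y_i,Rh)$ with $4\le R\le1/h$. Each point of $\Omega\cap B(y_i,Rh/2)$ is within $h$ of $X\cap B_i$. So for $P\in\Pi$, Proposition \ref{pr:classical}(a) gives
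\begin{equation*}
 \norm P_{L^\infty(B_i)}\le C\norm P_{L^\infty(\Omega\cap B(y_i,Rh/2))}\le C\max_{X\cap B_i}\abs P+CR^{-1}\norm P_{L^\infty(B_i)},
\end{equation*}
with $C$ independent of $R$. Fix $R$ so that the last term can be absorbed, and let $h_0=1/R$.

Given $v\in L^p(\Omega)$, the Hahn--Banach theorem provides a measure on $X\cap B_i$ that agrees with $v1_{\Omega_i}dx$ on $\Pi$. Its total variation is at most $C\norm v_{L^1(\Omega_i)}\le Ch^\nu\norm v_{L^p(\Omega_i)}$. Applying Lemma \ref{lem:mom} to the differences of these measures gives $E(\Phi*v,X)\le Ch^\beta\nO v$, and (a) follows.

(b) Let $g\in S_X(\Phi)$. By Proposition \ref{pr:classical}(a), $\abs{P(\xi)}\le Cq^{-d}\norm P_{L^1(\Omega\cap B(\xi,q))}$ for $P\in\Pi$ and $\xi\in X$. Hence there is a function $v_\xi$ on $\Omega\cap B(\xi,q)$ with $\abs{v_\xi}\le Cq^{-d}$ and $\int Pv_\xi=P(\xi)$ for all $P\in\Pi$. The function $v=\sum a_\xi v_\xi$ satisfies $\nO v\le Cq^{-\nu}\nl a$. Lemma \ref{lem:mom}, applied to the measures $a_\xi(\delta_\xi-v_\xi\,dx)$, now gives
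\begin{equation}\label{eq:K}
 K(f,q)\le\nO{f-g}+Cq^{s_p}\nl a .
\end{equation}
For any $g'\in S_{X'}(\Phi)$, the coefficients of $g$ are among those of $g-g'\in S_{X\cup X'}(\Phi)$. So $q^{s_p}\nl a\le C\nO{g-g'}$ by \eqref{eq:stab}. Taking the infimum over $g$ and $g'$ proves (b).

(c) One implication follows from (a). The other follows from \eqref{eq:An} and from \eqref{eq:K} applied to $g_n$.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{thm:K}, let $X_n$ and $X_n'$ be disjoint sets with fill distances $O(2^{-n})$ whose union is $c2^{-n}$-separated. Then for large $n$,
\begin{equation*}
 E(f,X_n)+E(f,X_n')\asymp K(f,2^{-n}).
\end{equation*}
This quantity is $o(2^{-n\beta})$ if and only if $f\in\mathcal P$. For $p>1$, it is $O(2^{-n\beta})$ if and only if $f=\Phi*v+P$ on $\Omega$ for some $v\in L^p(\Omega)$ and $P\in\mathcal P$.
\end{corollary}

\begin{proof}
The equivalence follows from (a) and (b), and the sufficiency of both conditions is then clear. If $K(f,2^{-n})=O(2^{-n\beta})$, then $\Phi*v_n+P_n\to f$ with $v_n$ bounded in $L^p(\Omega)$. For $p>1$, a subsequence has a weak-$*$ limit $v$, and $\Phi*v_n\to\Phi*v$ uniformly on $\Omega$ by equicontinuity. Thus $f-\Phi*v\in\mathcal P$. If $K(f,2^{-n})=o(2^{-n\beta})$, we can take $v_n\to0$ in norm, and so $f\in\mathcal P$.
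\end{proof}

\section{Sharpness}\label{sec:sharp}
We now examine the range of smoothness and each of the hypotheses of Theorem \ref{thm:BI}.

\subsection{The Range and the Exponent}
Suppose that $g$ has $n$ centers and that $G$ is any extension of $g|_\Omega$. Proposition \ref{pr:classical}(b) gives $e_t(g,\xi)\le C\omega_M(G,t)_p$. By \eqref{eq:local},
\begin{equation}\label{eq:lower}
 t^{s_p}\nl a\le C\left(n^{1/p}\omega_M(G,t)_p+t^M\nO g\right),\qquad0<t\le\epsilon q .
\end{equation}
For Sobolev splines on $\R^d$ and $p\ge1$, the exact Besov regularity in part (a) below is recorded in \cite{HRW}.

\begin{proposition}\label{pr:range}
Assume the hypotheses of Theorem \ref{thm:BI}.
\begin{itemize}
 \item[(a)] If $a_\xi\ne0$ for some $\xi\in\Omega$, then $g\notin B^{s_p}_{p,r}(\Omega)$ for $r<\infty$. If $p\ge1$, then also $g\notin L^{s_p,p}(\Omega)$.
 \item[(b)] If $\Omega$ is bounded, then for all small $q$ there is a network with $q$-separated centers such that $\norm g_{B^k_{p,\infty}(\Omega)}\ge cq^{-k}\nO g>0$ for $0<k\le s_p$.
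\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:lower}, no extension satisfies $\omega_M(G,t)_p=o(t^{s_p})$. This rules out $B^{s_p}_{p,r}$. It also rules out $L^{s_p,p}$ for $p<\infty$, by \eqref{eq:emb} and the density of the Schwartz class.

Let $p=\infty$, so that $s_p=\gamma$, and normalize $\xi=0$, $a_\xi=1$. If $G\in L^{\gamma,\infty}$ extends $g$, then $G-\tPhi$ is bounded. Lemma \ref{lem:H} and \eqref{eq:avg} give $H_t=O(t^{\gamma+\eta})$ away from the origin, so $G-\tPhi$ has H\"older--Zygmund smoothness greater than $\gamma$ near $0$. The kernel of $(1-\Delta)^{\gamma/2}$ is smooth and rapidly decreasing away from the origin. Hence $(1-\Delta)^{\gamma/2}(G-\tPhi)$ is bounded near $0$, and so is $(1-\Delta)^{\gamma/2}\tPhi$. This is impossible, because the Fourier transform of the latter is nonnegative and not integrable.

(b) Choose $n=\dim\Pi+1$ points of $\Omega$ that are $q$-separated and lie within $2nq$ of one another. There are coefficients with $\nl a=1$ such that $\mu=\sum a_\xi\delta_\xi$ annihilates $\Pi$. By Lemma \ref{lem:mom} and \eqref{eq:stab}, $g=\Phi*\mu$ satisfies $0<\nO g\le Cq^{s_p}$. For small $q$ and dyadic $t\in(\epsilon q/2,\epsilon q]$, inequality \eqref{eq:lower} gives $\omega_M(G,t)_p\ge cq^{s_p}$ for every extension $G$.
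\end{proof}

\subsection{The Domain}
\begin{proposition}\label{pr:domain}
Let $d\ge2$ and $p<\infty$, and let $\Omega$ be any bounded connected open set. Then \eqref{eq:main} holds, with one constant for all $q\le1$ and all $q$-separated $X\subset\Omega$, if and only if $\Omega$ is regular.
\end{proposition}

\begin{proof}
Only necessity remains to be shown. Let $x\in\Omega$ and $n=\dim\Pi+1$. If $q$ is smaller than a constant depending on $\Omega$, connectedness provides points $\xi_1,\dots,\xi_n\in\Omega$ with $\abs{\xi_i-x}=2iq$. Form $g=\Phi*\mu$ as in the preceding proof, with $\nl a=1$.

Apply \eqref{eq:local} with a fixed ball containing $\Omega$ as the domain. For small $t$ the balls $B(\xi_i,t)$ lie in $\Omega$, so $e_t(g,\xi_i)\le C\omega_M(G,t)_p$ for every extension $G$ of $g|_\Omega$. Letting $t\to0$ gives $\norm g_{B^{s_p}_{p,\infty}(\Omega)}\ge c$. By hypothesis, then, $\nO g\ge cq^{s_p}$.

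On the other hand, \eqref{eq:mom} does not use regularity, and it gives $\abs{g(y)}\le C(H_{2nq}(y-x)+q^M)$ on $\Omega$. We have $H_{2nq}\le Cq^\gamma$ by Proposition \ref{pr:sums}(a). Using Lemma \ref{lem:H} outside $B(x,Lq)$, we find that for every $L\ge1$,
\begin{equation*}
 cq^d\le q^{-\gamma p}\nO g^p\le C\left(\abs{\Omega\cap B(x,Lq)}+L^{-\eta}q^d+q^{(M-\gamma)p}\right).
\end{equation*}
Since $(M-\gamma)p>d$, the last two terms can be absorbed for a fixed large $L$ and all small $q$. This gives \eqref{eq:reg} for $x\in\Omega$ and small radii. After decreasing $\theta$, it holds for all $x\in\overline\Omega$ and $t\le1$.
\end{proof}

\subsection{The Kernel}
We do not claim that the number $l$ in (ii) is optimal. However, condition (i), which suffices in the $L^2$ theory, is not enough for any other $p\ge1$.

\begin{proposition}\label{pr:kernel}
Let $d\ge2$, $\beta>d$, $1\le p\le\infty$, and $p\ne2$. There is a radial $\Phi$ with $\widehat\Phi\asymp(1+\abs\cdot^2)^{-\beta/2}$ for which \eqref{eq:main} fails on $\R^d$.
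\end{proposition}

\begin{proof}
Let $\psi\neq0$ be a radial Schwartz function such that $\widehat\psi$ is nonnegative and supported in $1\le\abs\omega\le2$. Let $\varsigma$ be surface measure on the unit sphere, and put
\begin{equation*}
 \Theta_\lambda=\lambda^{(d-1)/2-\beta}\,\varsigma*\left(\lambda^d\psi(\lambda\,\cdot)\right).
\end{equation*}
Since $\widehat\varsigma(\omega)=O(\abs\omega^{-(d-1)/2})$, the transform of $\Theta_\lambda$ is $O(\lambda^{-\beta})$, and it is supported in $\lambda\le\abs\omega\le2\lambda$. For every $N$,
\begin{equation*}
 \abs{\Theta_\lambda(x)}\le C_N\lambda^{(d+1)/2-\beta}\left(1+\lambda\abs{\abs x-1}\right)^{-N}.
\end{equation*}
The integral of $\psi$ over a hyperplane through $0$ is positive. So for large $\lambda$, we have $\Theta_\lambda\ge c\lambda^{(d+1)/2-\beta}$ within distance $c/\lambda$ of the unit sphere.

Let $\Phi=\Phi_S+c_1\sum_j\Theta_{\lambda_j}$, where $\Phi_S$ is the Sobolev spline, $c_1>0$ is small, and $\lambda_{j+1}\ge10\lambda_j$. Then $\Phi\in L^1\cap L^\infty$, and $\widehat\Phi$ has the stated size. Let $g=\Phi*\mu$ with $\mu=\sum a_\xi\delta_\xi$, and suppose $\lambda=\lambda_j\ge1/q$. Apply to $g$ a smooth Fourier multiplier at scale $\lambda$ that equals $1$ for $\lambda\le\abs\omega\le2\lambda$ and is supported in $\lambda/2\le\abs\omega\le4\lambda$. It maps $\Phi_S$ to a function bounded by $C\lambda^{-\gamma}(1+\lambda\abs x)^{-d-1}$. The Fourier description of Besov spaces, \cite[Section 6.2]{BL}, therefore gives
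\begin{equation}\label{eq:T}
 T:=\lambda^{s_p}\norm{\Theta_\lambda*\mu}_{L^p}\le C\left(\norm g_{B^{s_p}_{p,\infty}}+\nl a\right).
\end{equation}
If $p<2$, take $\mu=\delta_0$. Then $T\ge c\lambda^{(d-1)(1/p-1/2)}\to\infty$, so $\Phi\notin B^{s_p}_{p,\infty}$.

If $p>2$, let $p'$ be the conjugate exponent, fix $p'/2<\vartheta<1$, and set $q=\lambda^{-\vartheta}$. We may assume $M>s_p+d$. Take $q$-separated points $y_1,\dots,y_n$ on the unit sphere with $n\asymp q^{1-d}$, and let
\begin{equation*}
 \mu=\sum_{i=1}^n\sum_{m=0}^M(-1)^m\binom Mm\delta_{(1+2mq)y_i}.
\end{equation*}
The centers are $q$-separated, $\nl a\asymp n^{1/p}$, and each inner sum annihilates $\Pi$. Since $\lambda q\to\infty$, the terms with $m=0$ dominate at the origin, and $\Theta_\lambda*\mu(0)\ge cn\lambda^{(d+1)/2-\beta}$. Nikolskii's inequality $\norm{\Theta_\lambda*\mu}_{L^\infty}\le C\lambda^{d/p}\norm{\Theta_\lambda*\mu}_{L^p}$ then gives
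\begin{equation*}
 n^{-1/p}\,T\ge cn^{1/p'}\lambda^{-(d-1)/2}\to\infty .
\end{equation*}

Next we bound $\norm g_{L^p}$. The proof of Lemma \ref{lem:mom} gives $\norm{\Phi_S*\mu}_{L^p(\R^d)}\le Cq^{s_p}n^{1/p}$, because the low-frequency part of $\Phi_S$ is a Schwartz function. The terms $\Theta_{\lambda_i}*\mu$ with $i<j$ contribute at most $C(\lambda_1,\dots,\lambda_{j-1})nq^M$. Those with $i>j$ contribute at most $Cn\sum_{i>j}\lambda_i^{(d+1)/2-\beta}$. If the $\lambda_j$ are chosen inductively to grow fast enough, both contributions are at most $q^{s_p}$. Thus
\begin{equation*}
 q^{-s_p}\norm g_{L^p}\le Cn^{1/p}+C(\lambda q)^{-s_p}T=o(T),
\end{equation*}
whereas \eqref{eq:T} gives $\norm g_{B^{s_p}_{p,\infty}}\ge cT$ for large $j$.
\end{proof}

\subsection{Even Orders on an Interval}
\begin{proposition}\label{pr:interval}
Let $d=1$ and $\beta=2m$. There is an admissible $\Phi$ for which \eqref{eq:main} fails on $(0,1)$. However, if $\Phi$ is the Sobolev spline and $\mathcal P=\{0\}$, then \eqref{eq:stab} and Theorem \ref{thm:BI} hold on every bounded interval.
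\end{proposition}

\begin{proof}
The Euler polynomial $\mathcal E$ of degree $2m-1$ is $x^{2m-1}$ plus an even polynomial, and it satisfies $\mathcal E(x)+\mathcal E(1-x)=0$. Hence $\Phi(x)=\pm\mathcal E(\abs x)$ is admissible for one choice of sign, and $g=\Phi(\cdot-\delta)+\Phi(\cdot-1+\delta)$ tends to zero uniformly on $(0,1)$ as $\delta\downarrow0$. The centers stay $1/4$-separated. Near $\delta$, the function $g$ is $\pm\abs{x-\delta}^{2m-1}$ plus an element of $\Pi$. By scaling, its $B^{s_p}_{p,\infty}(0,1)$ norm is bounded below independently of $\delta$. So \eqref{eq:main} fails.

Now let $\Phi$ be the Sobolev spline. We may assume $q\le\abs\Omega/4$. A network $g$ is in $C^{2m-2}$, it solves $(1-D^2)^mg=0$ between the centers, and $a_\xi$ is a fixed multiple of the jump of $g^{(2m-1)}$ at $\xi$. If $I$ is $(\xi-q,\xi)$ or $(\xi,\xi+q)$, then
\begin{equation*}
 q^i\|g^{(i)}\|_{L^\infty(I)}\le Cq^{-1/p}\norm g_{L^p(I)},\qquad 0\le i<2m .
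\end{equation*}
Indeed, rescaling to the unit interval gives the equation $(q^2-D^2)^my=0$, and the bound follows by compactness in $q\in[0,1]$ and in the normalized initial data.

If both intervals lie in $\Omega$, we conclude that $\abs{a_\xi}\le Cq^{-s_p}\norm g_{L^p(\Omega\cap B(\xi,q))}$. If the left one does not, then $\xi$ is the first center, and $(1-D)^mg=0$ to its left. In this case $g^{(2m-1)}(\xi-)$ is a fixed linear combination of $g(\xi),\dots,g^{(m-1)}(\xi)$. These values are controlled from the right, so the same bound holds. The other endpoint is symmetric. Summing gives \eqref{eq:stab}, and Theorem \ref{thm:BI} follows from Proposition \ref{pr:ext} as before.
\end{proof}

\appendix
\section{Polynomials and Band-Limited Functions}\label{app:A}
We use the following known inequalities of Remez, Whitney, and Plancherel--P\'olya type.

\begin{proposition}\label{pr:classical}
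Let $0<p\le\infty$.
\begin{itemize}
 \item[(a)] Let $B$ be a ball of radius $t$, and let $E\subset B$ have measure at least $\theta t^d$. For $P\in\Pi$ and $\abs\alpha\le M$,
 \begin{equation*}
  t^{\abs\alpha}\norm{D^\alpha P}_{L^\infty(B)}\le C_{d,M,p,\theta}\,t^{-d/p}\norm P_{L^p(E)} .
 \end{equation*}
 \item[(b)] If $Q$ is a cube of side $2t$ and $G\in L^p(\R^d)$, then
 \begin{equation*}
  \inf_{P\in\Pi}\norm{G-P}_{L^p(Q)}\le C_{d,M,p}\,\omega_M(G,t)_p .
 \end{equation*}
 \item[(c)] If $f$ is a tempered distribution with spectrum in $\abs\omega\le2$ and $f\in L^p(\R^d)$, then for every $\alpha$,
 \begin{equation*}
  \Big\|\sup_{y\in B(\cdot,1)}\abs{D^\alpha f(y)}\Big\|_{L^p}\le C_{d,\alpha,p}\norm f_{L^p}.
 \end{equation*}
\end{itemize}
\end{proposition}

Part (a) with $\alpha=0$ and $p=\infty$ is the inequality of \cite{BG}. For $p<\infty$, apply it to the subset of $E$ where $\abs P^p\le2\abs E^{-1}\int_E\abs P^p$, which has at least half the measure of $E$. The derivatives are then handled by equivalence of norms on $\Pi$. For (b), see \cite{DP}. Part (c) follows from the maximal inequality in \cite[Section 1.4.1]{Triebel}, since $D^\alpha f$ is the convolution of $f$ with a fixed Schwartz function.

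\section{Sums Over Separated Sets}
The following bounds make all of our constants independent of the number of centers.

\begin{proposition}\label{pr:sums}
Let $X\subset\R^d$ be $q$-separated, and let $t>0$.
\begin{itemize}
 \item[(a)] For all $x\in\R^d$, $\sum_{\xi\in X}H_t(x-\xi)^u\le Ct^{\gamma u}(1+t/q)^d$.
 \item[(b)] $\norm{\sum_{\xi\in X}\abs{a_\xi}H_t(\cdot-\xi)}_{L^p(\R^d)}\le Ct^{s_p}(1+t/q)^\nu\nl a$.
 \item[(c)] If $t\le q$, the matrix with zero diagonal and off-diagonal entries $H_t(\xi-\zeta)$ has norm at most $Ct^\gamma(t/q)^{\eta/u}$ on $\ell_p(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
By definition, $H_t(z)\le H_{2t}(z')$ when $\abs{z-z'}\le t$. Therefore
\begin{equation}\label{eq:avg}
 H_t(z)^u\le Ct^{-d}\int_{B(z,t)}H_{2t}(z')^u\,dz' .
\end{equation}
No point lies in more than $(1+t/q)^d$ of the balls $B(x-\xi,t)$, so (a) follows from Lemma \ref{lem:H}.

For $p\le1$, part (b) follows from Lemma \ref{lem:H} and the $p$-triangle inequality. For $p\ge1$ we have $u=1$. The map $a\mapsto\sum a_\xi H_t(\cdot-\xi)$ then has norm at most $Ct^\beta$ from $\ell_1$ to $L^1$ by Lemma \ref{lem:H}, and at most $Ct^\gamma(1+t/q)^d$ from $\ell_\infty$ to $L^\infty$ by (a). Interpolation gives (b).

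For (c), fix $\xi$. The balls $B(\xi-\zeta,t)$ with $\zeta\ne\xi$ are disjoint and lie in $\abs z\ge q$. By \eqref{eq:avg} and Lemma \ref{lem:H},
\begin{equation*}
 \sum_{\zeta\ne\xi}H_t(\xi-\zeta)^u\le Ct^{\gamma u}(t/q)^\eta .
\end{equation*}
The matrix is symmetric, so the claim follows from the $p$-triangle inequality when $p\le1$, and from Schur's test when $p\ge1$.
\end{proof}

\end{document}
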